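# The growth rate of Von Neumann's model on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum growth rate $\rho^\star$ of a large random reaction network with $n$ reactions per reagent, in which a reaction has $D$ inputs and $D$ outputs, either exactly or on average. For any $\kappa<7/6$ and every sufficiently large fixed $D$, we prove that $|\log\rho^\star-g(n)/\sqrt D|\le D^{-\kappa}$ with probability tending to one, where $g$ is explicit. This fixes both the $D^{-1/2}$ and the $D^{-1}$ term of $\rho^\star$, and rules out the $1/D$ scaling proposed from simulations. It also locates the onset of expansion, at $n_c=1$ for Poisson reactions and at an explicit $n_c\in(1,2)$ for regular ones, and shows that regular reactions grow more slowly at every $n$. The proof uses a contracting cavity recursion to construct exactly feasible fluxes and prices.

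## 1. Introduction

Von Neumann's model [1] asks how fast a closed system can grow when it must produce everything it consumes. In chemical language there are $M$ reagents and $N$ reactions. At unit flux, reaction $i$ consumes an amount $a_i^\mu\ge0$ of reagent $\mu$ and yields an amount $b_i^\mu\ge0$. With $\boldsymbol A=\{a_i^\mu\}$ and $\boldsymbol B=\{b_i^\mu\}$, the maximum growth rate is

$$\rho^\star=\sup\{\rho\ge0:\ \boldsymbol{Bs}\ge\rho\boldsymbol{As}\ \text{ for some }\boldsymbol s\ge0,\ \boldsymbol s\neq0\}.\tag{1}$$

The network expands if $\rho^\star>1$ and contracts if $\rho^\star<1$.

De Martino and Marsili [2] treated fully connected random networks by replicas and found that expansion sets in at $n=N/M=1$. Their problem is essentially a random matrix game, whose replica solution is due to Berg and Engel [3]; see also [4]. Rigorous results on dense games have recently been obtained in [5, 6].

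Sparse networks were studied by De Martino, Martelli, Monasson and Pérez Castillo [7], through simulations and numerical solution of cavity equations; see also the review [8]. They observed that dilution raises $\rho^\star$ in the expanding phase, and that fixing the degree $D$ of the reactions lowers $\rho^\star$ and delays the transition. They also proposed, at least for large $n$, the law

$$\rho^\star(n,D)\simeq\rho^\star_{\rm F.C.}(n)+f(n)/D,\tag{2}$$

where $\rho^\star_{\rm F.C.}$ is the fully connected value. An inverse square root of the connectivity is instead given as the order of the correction in [9]. We know of no formula, proved or heuristic, for the growth rate or the critical point of the regular ensemble, or for the $1/D$ term in either ensemble. Gamarnik [10] proved that related sparse linear programs have a threshold for approximate feasibility. In (1), however, every constraint must hold.

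Here we compute $\rho^\star$ up to an error $o(1/D)$, taking $M\to\infty$ at fixed $D$. Section 2 states the result and its consequences. Section 3 constructs fluxes and prices on the limiting tree. Section 4 transfers them to the finite network and repairs the few violated constraints. Two appendices contain the supporting calculations.

The method has several precedents. Large-degree limits of sparse optimization problems were related to mean-field models in [11], and message passing on trees of large degree was used to construct solutions in [12]. Our recursion is a variant of the cavity equations of the perceptron [13], and its loss of memory of the boundary is the endogeny property of [14]. The use of sparsity to confine a growing set of defects follows an idea from random graph colouring [15].

## 2. The optimal growth rate

### 2.1. Ensembles and main result

Let $N=\lfloor nM\rfloor$ and let $D$ be an integer. We consider the Regular/Poisson and Poisson/Poisson topologies of [7].

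- In the *regular ensemble*, each reaction has $D$ input links and $D$ output links.
- In the *Poisson ensemble*, these two numbers are independent Poisson variables of mean $D$. Reactions with fewer than two input links are *excluded*, meaning that their flux is set to zero. Some such rule is needed, since a reaction without inputs gives $\rho^\star=\infty$.

Each link independently chooses a uniform reagent and a stoichiometric coefficient $w>0$. Coefficients of parallel links add. We assume

$$\mathbb Ew=1,\qquad m:=\mathbb Ew^2>1,\qquad \mathbb Ee^{cw}<\infty\ \text{ for some }c>0.$$

Reagents that no reaction produces are kept. They force the fluxes of their consumers to vanish.

Let $Z$ be a standard Gaussian variable, with density $\varphi$ and distribution function $\Phi$. Define

$$I_r(y)=\mathbb E(y+Z)_+^r,\qquad I_0=\Phi,\qquad Q_\theta=I_2-\theta I_1^2,$$

so that $I_1=y\Phi+\varphi$ and $I_2=\Phi+yI_1$. Put $\theta=1/m$ in the regular ensemble and $\theta=0$ in the Poisson ensemble. Appendix A shows that

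$$n\Phi(\alpha)=\Phi(\beta),\qquad \Phi(\alpha)\Phi(\beta)=I_2(\alpha)\,Q_\theta(\beta)\tag{3}$$

has exactly one solution $(\alpha,\beta)$ for each $n>0$. Set

$$g(n)=-\frac{\alpha\sqrt{2m\,Q_\theta(\beta)}}{I_1(\beta)}.\tag{4}$$

**Theorem.** *Fix the law of $w$, a number $\kappa\in(1,7/6)$, and a compact set of values of $n>0$. There is $D_0$ such that, in both ensembles, for all these $n$ and every fixed $D\ge D_0$,*

$$\lim_{M\to\infty}\mathbb P\left(\Big|\log\rho^\star-\frac{g(n)}{\sqrt D}\Big|\le D^{-\kappa}\right)=1.$$

### 2.2. Survey of consequences

The following statements hold for large fixed $D$, with probability tending to one as $M\to\infty$. They use the inequalities $\partial g/\partial n>0$ and $\partial g/\partial\theta<0$ (at fixed $m$), proved in Appendix A.

*Scaling.* Exponentiating gives

$$\rho^\star=1+\frac{g(n)}{\sqrt D}+\frac{g(n)^2}{2D}+O(D^{-\kappa}).\tag{5}$$

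So (2) fails as an asymptotic law whenever $g(n)\ne0$. Both coefficients in (5) depend on the stoichiometry only through $m$.

*Critical point.* The only zero of $g$ is

$$n_c=2\Phi(\beta_c),\qquad\text{where}\quad\beta_c=\theta\,I_1(\beta_c).\tag{6}$$

For any $\kappa'<2/3$, the network expands if $n\ge n_c+D^{-\kappa'}$ and contracts if $n\le n_c-D^{-\kappa'}$. In the Poisson ensemble $n_c=1$. In the regular ensemble $1<n_c<2$, so the displacement seen in [7] persists as $D\to\infty$. For coefficients of variance $1/2$, the variance used there, (6) gives $n_c\approx1.34$.

*Dilution.* Compare connectivities $D$ and $D'\ge D+\sqrt D$ at a fixed $n$. The sparser network has the larger growth rate if $n>n_c$, and the smaller one if $n<n_c$.

*Regularity.* At every fixed $n$, the Poisson ensemble has a larger growth rate than the regular one, by an amount of order $D^{-1/2}$.

For $\theta=0$, equations (3) and (4) agree after rescaling with the replica prediction for dense problems [2–4].

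## 3. Cavity theory

### 3.1. One problem for fluxes and prices

A lower bound on $\rho^\star$ requires fluxes. An upper bound requires prices at which no reaction is profitable. We construct both in the same way.

Let $\varepsilon=D^{-1/2}$ and let $\gamma$ be a bounded parameter. Consider a bipartite graph of *variables* $i,j$ and *constraints* $\mu,\nu$. Each link has a sign $\pm$ and a weight

$$x=\pm\,\varepsilon\,e^{\mp\gamma\varepsilon/2}\,w.$$

We seek $s_j\ge0$ such that

$$c^\mu:=\sum_{j\in\mu}x_{j\mu}s_j\ge0\quad\text{for all }\mu.\tag{7}$$

The network can be read as such a graph in two ways.

| Reading | Variables | Positive links | $\rho$ | $(d_1,\theta_1,\alpha_1)$ | $(d_2,\theta_2,\alpha_2)$ | $\gamma^\star$ |
|---|---|---|---|---|---|---|
| flux | reactions | outputs | $e^{\gamma\varepsilon}$ | $(1,\theta,\alpha)$ | $(n,0,\beta)$ | $g$ |
| price | reagents | inputs | $e^{-\gamma\varepsilon}$ | $(n,0,\beta)$ | $(1,\theta,\alpha)$ | $-g$ |

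In the flux reading, (7) is $(\boldsymbol B-\rho\boldsymbol A)\boldsymbol s\ge0$. In the price reading it is $(\rho\boldsymbol A-\boldsymbol B)^{\mathsf T}\boldsymbol s\ge0$.

As $M\to\infty$, the neighbourhood of a constraint converges to a weighted Galton–Watson tree $\mathcal T$. In this tree a variable has $d_1D$ links of each sign, exactly if $\theta_1>0$ and as a Poisson mean if $\theta_1=0$. The pair $(d_2,\theta_2)$ describes constraints in the same way.

Define positive numbers $\sigma_0,\tau_0$ by $\sigma_0^2=2md_1Q_{\theta_1}(\alpha_2)$ and $\tau_0^2=2md_2Q_{\theta_2}(\alpha_1)$. In both readings, (3) and (4) give (Appendix A)

$$\sigma_0\tau_0=2md_2\Phi(\alpha_1)=2md_1\Phi(\alpha_2),\qquad \tau_0[\alpha_2-\theta_1I_1(\alpha_2)]=\gamma^\star d_2I_1(\alpha_1).\tag{8}$$

### 3.2. The cavity equations

Choose $\omega$ with $\kappa-\frac12<2\omega<\frac23$, and put

$$\eta=D^{-\omega},\qquad\zeta=D^{-1/3},\qquad K=(\log D)^2.$$

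Each of the following inequalities then holds with a power of $D$ to spare:

$$\eta^2\ll\varepsilon\ll\zeta\ll\eta,\qquad\varepsilon^2\ll\eta^3.\tag{9}$$

Constants $c,C>0$ do not depend on $D$ and are uniform on the chosen set of $n$. The notation $\tilde O$ hides powers of $\log D$. A quantity is *negligible* if it is smaller than every power of $1/D$. Throughout Section 3 and Appendix B we replace $w$ by $\min(w,K)$, which changes its moments negligibly. Thus $|x|=\tilde O(\varepsilon)$.

We use the smoothed positive part

$$F(y)=\mathbb E(y+\eta Z)_+\ge y_+,\qquad F'(y)=\Phi(y/\eta),\qquad F_K=\min(F,K).$$

With $W(y)=e^{-y^2/(8\eta^2)}$, it satisfies

$$\eta|F''(y+v)|+\eta^2|F'''(y+v)|\le CW(y)\qquad\text{for }|v|\le\eta.\tag{10}$$

The cavity equations are

$$t_{i\to\mu}=\alpha_1+\frac1\sigma\Big(\sum_{\nu\in i\setminus\mu}x_{i\nu}p_{\nu\to i}-h\Big),\qquad s_{i\to\mu}=F_K(t_{i\to\mu}),\tag{11}$$

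$$u_{\mu\to i}=\alpha_2-\frac1\tau\Big(\sum_{j\in\mu\setminus i}x_{j\mu}s_{j\to\mu}-k\Big),\qquad \chi_{\mu\to i}=\frac1\lambda\sum_{j\in\mu\setminus i}x_{j\mu}^2F'(t_{j\to\mu}),\tag{12}$$

$$p_{\mu\to i}=F_K(u_{\mu\to i})\big/[\chi_{\mu\to i}].\tag{13}$$

Here $[\chi]$ is the point of $[1-\zeta,1+\zeta]$ nearest to $\chi$. Summing over all neighbours defines the full quantities $t_i$, $s_i=F_K(t_i)$, $u_\mu$ and $\chi_\mu$.

Three features of this construction matter. The smoothing makes the recursion contract. The division by $\chi$ compensates for fluctuations of order $\varepsilon$ in the local susceptibility. The symmetric splitting of $\rho$ between the two signs of $x$ makes the other corrections of order $\varepsilon$ cancel.

Suppose the messages $p$ entering (11) are independent, with law $\pi^\pm$ on links of sign $\pm$. We fix the five constants $h,\sigma,k,\tau,\lambda$ by requiring

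$$\mathbb Et_i=\alpha_1,\qquad\mathbb Eu_\mu=\alpha_2,\qquad\operatorname{Var}t_i=\operatorname{Var}u_\mu=\mathbb E\chi_\mu=1.$$

Equations (11)–(13) then map $(\pi^+,\pi^-)$ to a new pair of laws. We write $t^\pm,s^\pm,u^\pm,\chi^\pm,p^\pm$ for messages along a link of sign $\pm$. They are independent of the weight of that link.

**Lemma 1.** *For large $D$ this map has a fixed point, at which*

$$\sigma=\sigma_0+\tilde O(\eta^2),\qquad\tau=\tau_0+\tilde O(\eta^2),\qquad\lambda=\sigma_0\tau_0+\tilde O(\eta^2),\tag{14}$$

$$k=-\gamma d_2I_1(\alpha_1)-\theta_1\tau_0I_1(\alpha_2)+\tilde O(\eta^2).\tag{15}$$

*For every $f$ whose supremum norm and total variation are $\tilde O(1)$, both the cavity fields and the full fields satisfy*

$$\mathbb Ef(t)=\mathbb Ef(\alpha_1+Z)+\tilde O(\varepsilon),\qquad\mathbb Ef(u)=\mathbb Ef(\alpha_2+Z)+\tilde O(\varepsilon).\tag{16}$$

*Outside an event of negligible probability, $|t|,|u|\le\log D$ and $\chi=1+\tilde O(\varepsilon)$.*

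The proof is in Appendix B.

We shall often single out one term of a sum. The field without that term is independent of it and still satisfies (16). At a regular vertex this holds because the field moves by only $\tilde O(\varepsilon)$. At a Poisson vertex the remaining links again form an independent Poisson family, by Mecke's formula.

For $\delta=\tilde O(\varepsilon)$, equation (16) gives

$$\mathbb EW(t)\le C\eta,\qquad\mathbb EF'(t+\delta)^2\le(1-c\eta)\Phi(\alpha_1),\tag{17}$$

and likewise for $u$, with $\alpha_2$ in place of $\alpha_1$. For the second bound, note that $\mathbb EF'(\alpha_1+Z)=\Phi(\alpha_1)+O(\eta^2)$, while $F'-F'^2\ge c$ on $[-\eta,\eta]$.

### 3.3. Convergence of the iteration

**Lemma 2.** *Initialize the messages $p$ on $\mathcal T$ independently with the fixed-point laws, and iterate (11)–(13). For large $D$, the messages converge almost surely to a solution of these equations.*

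*Proof.* It suffices to treat messages directed towards the root, since they determine the others. Let $p^{(\ell)}$ be such a message after $\ell$ iterations, and put

$$V_\ell=\max_\pm\mathbb E\operatorname{Var}(p^{(\ell)}\mid\mathcal T).$$

Given $\mathcal T$, messages from different subtrees are independent. We use the Efron–Stein inequality [16]: the variance of a function of independent arguments is at most half the sum of the mean squared changes caused by resampling one argument.

At a variable, resampling $p_\nu$ changes $s$ by at most

$$F'(t_{\setminus\nu}+\delta)\,|x_\nu\,\Delta p_\nu|/\sigma,$$

where $t_{\setminus\nu}$ is the field without the term $\nu$ and $\delta=\tilde O(\varepsilon)$. By (10), it changes $F'(t)$ by at most $C\eta^{-1}W(t_{\setminus\nu})|x_\nu\Delta p_\nu|$. Since $\mathbb E\sum_\nu x_\nu^2\le2md_1+O(\varepsilon^2)$, equations (14) and (17) give

$$\mathbb E\operatorname{Var}(s\mid\mathcal T)\le(1-c\eta)\frac{2md_1\Phi(\alpha_1)}{\sigma_0^2}V_\ell,\qquad\mathbb E\operatorname{Var}(F'(t)\mid\mathcal T)\le\frac C\eta V_\ell.$$

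At a constraint, resampling the initial values in subtree $j$ changes $p$ by at most

$$\frac{F'(u_{\setminus j}+\delta)}{(1-\zeta)\tau}\,|x_j\Delta s_j|+CKx_j^2\,|\Delta F'(t_j)|.$$

Efron–Stein and the triangle inequality in $L^2$ now yield

$$\sqrt{V_{\ell+1}}\le\left[\frac{1-c\eta}{1-\zeta}\cdot\frac{2m\sqrt{d_1d_2\Phi(\alpha_1)\Phi(\alpha_2)}}{\sigma_0\tau_0}+\tilde O\Big(\frac{\varepsilon}{\sqrt\eta}\Big)\right]\sqrt{V_\ell}.$$

The second fraction equals one by (8). By (9), the bracket is therefore less than one, so $V_\ell$ decays geometrically.

Finally, condition on the first $2\ell$ generations behind the message. Then $p^{(\ell)}$ and $p^{(\ell+1)}$ are the same function of two independent, identically distributed sets of boundary messages, namely the $p^{(0)}$ and the $p^{(1)}$. Hence $\mathbb E(p^{(\ell+1)}-p^{(\ell)})^2\le2V_\ell$, and the increments are almost surely summable. The limit solves (11)–(13) by continuity. ∎

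The limiting messages entering the root are independent and have the laws described in Lemma 1.

### 3.4. The margin of a constraint

**Lemma 3.** *For the solution of Lemma 2, outside an event of negligible probability, the root constraint $\mu$ satisfies*

$$c^\mu\ge d_2I_1(\alpha_1)(\gamma^\star-\gamma)-\tilde O(\eta^2),\qquad\sum_{j:\,x_{j\mu}<0}|x_{j\mu}|s_j\ge c/\varepsilon.\tag{18}$$

*Proof.* In this proof write $x_j=x_{j\mu}$, $\hat t_j=t_{j\to\mu}$, $p_j=p_{\mu\to j}$, $u=u_\mu$ and $\chi=\chi_\mu$. We discard negligible events as they arise. By Lemma 1, we may assume that $\mu$ has $O(D)$ neighbours and that no cutoff is active at $\mu$ or at its neighbours.

For each fixed $f$ as in (16),

$$\sum_jx_j^3f(\hat t_j)=\tilde O(\varepsilon^2).\tag{19}$$

Indeed, the contributions of the two signs to the mean cancel up to $D\varepsilon^3\tilde O(\varepsilon)$, and Bernstein's inequality bounds the fluctuation by $\tilde O(\sqrt D\,\varepsilon^3)$. Bernstein's inequality and (17) also give $\sum_jW(\hat t_j)=O(D\eta)$.

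Since $s_j=F(\hat t_j+x_jp_j/\sigma)$, Taylor's formula and (10) give

$$c^\mu=\sum_jx_jF(\hat t_j)+\frac1\sigma\sum_jx_j^2F'(\hat t_j)p_j+\frac1{2\sigma^2}\sum_jx_j^3F''(\hat t_j)p_j^2+\tilde O(\varepsilon^2/\eta).\tag{20}$$

Moreover, (12) and (13) give

$$p_j=\frac{F(u)+x_jF(\hat t_j)F'(u)/\tau}{\chi}+\tilde O(\varepsilon^2/\eta).\tag{21}$$

We evaluate the three terms of (20) in turn.

- The first equals $k+\tau(\alpha_2-u)$, by the definition of $u$.
- In the second, insert (21), and use $\sum_jx_j^2F'(\hat t_j)=\lambda\chi$ and (19) with $f=F_KF'$. The random factor $\chi$ cancels, leaving $\lambda F(u)/\sigma+\tilde O(\varepsilon^2/\eta)$.
- In the third, use $p_j^2=F(u)^2/\chi^2+\tilde O(\varepsilon)$ and (19) with $f=\eta F''$. This term is $\tilde O(\varepsilon^2/\eta)$.

By (9) and (14), it follows that

$$c^\mu=k+\tau_0\alpha_2+\tau_0[F(u)-u]+\tilde O(\eta^2).$$

Since $F(u)\ge u$, the first claim follows from (15) and (8).

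For the second claim, the sum $\sum_{x_j<0}|x_j|F_K(\hat t_j)$ has mean $(d_2I_1(\alpha_1)+o(1))/\varepsilon$ and fluctuation $\tilde O(1)$. Replacing $F_K(\hat t_j)$ by $s_j$ changes it by $\tilde O(1)$. ∎

## 4. From trees to finite networks

### 4.1. Small sets are sparse

**Lemma 4.** *For large $D$, with probability tending to one, every non-empty set $S$ of at most $D^{-13}M$ vertices spans fewer than $\frac{12}{11}|S|$ links.*

*Proof.* If $|S|=r$, the number of links inside $S$ is binomial or Poisson, with mean at most $2Dr^2/M$. It reaches $12r/11$ with probability at most $(2eDr/M)^{12r/11}$. There are at most $(e(n+1)M/r)^r$ such sets. The failure probability is thus at most

$$\sum_{1\le r\le D^{-13}M}\big(CD^{12}r/M\big)^{r/11}.$$

For large $D$ each term is at most $2^{-r}$, and each tends to zero as $M\to\infty$. So the sum tends to zero. ∎

### 4.2. Repairing the exceptional constraints

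**Lemma 5.** *Let $\gamma=\gamma^\star-D^{1/2-\kappa}$, with $D$ large. In either reading, with probability tending to one, there is $\boldsymbol s\ge0$ that satisfies all the inequalities (7) with the original coefficients. All but at most $2D^{-14}M$ of these inequalities are strict. In the flux reading, $\boldsymbol s$ vanishes on excluded reactions.*

*Proof.* Run $\ell$ iterations of (11)–(13) on the finite graph, with truncated coefficients and initial values as in Lemma 2. This produces values $s_j\in[0,K]$. Call a constraint *good* if:

- $c^\mu\ge D^{-2/3}$;
- the second bound in (18) holds, with half the constant;
- none of its links has $w>K$;
- in the flux reading, it is not adjacent to an excluded reaction.

The quantity $D^{1/2-\kappa}$ exceeds both $\eta^2$ and $D^{-2/3}$ by a power of $D$, and the last two conditions fail with negligible probability. By Lemmas 2 and 3, we can therefore choose $\ell$, independent of $M$, so that the root of $\mathcal T$ is good with probability at least $1-D^{-15}$.

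Goodness depends on a neighbourhood of bounded radius. The neighbourhoods of two uniformly chosen constraints, with their coefficients and initial values, converge in total variation to independent copies of the neighbourhood in $\mathcal T$. By Chebyshev's inequality, with probability tending to one, the set $U_0$ of constraints that are not good has size $L\le D^{-14}M$. Assume this and the conclusion of Lemma 4.

Direct each positive link from its variable to its constraint, and each negative link the other way. Given a set $U$ of constraints, call a variable *stopped* if it receives a link from $U$. Call it *slowed* if it is not stopped but ends a directed walk of length three from $U$. Start from $U=U_0$. As long as some constraint outside $U$ receives at least three links from stopped or slowed variables, add it to $U$.

We claim that the final set has $|U|\le2L$. This is clear if $L=0$. Otherwise, suppose that $L$ additions have been made. For each addition, record the three links responsible and the walks leading to them. Let $S$ consist of the current $U$ and the vertices of these walks. Each walk contributes at most three further vertices, so $|S|\le11L$.

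Every vertex of $S\setminus U_0$ receives a link from $S$, and each added constraint receives at least three. So $S$ spans at least

$$(|S|-L)+2L\ge\tfrac{12}{11}|S|$$

links. This contradicts Lemma 4 and proves the claim.

Now set stopped and excluded variables to zero, and multiply the remaining slowed variables by $1-\varepsilon$. There are three kinds of constraint to check.

1. If $\mu\in U$, all its negative terms vanish. Hence $c^\mu\ge0$, whatever the coefficients.
2. Suppose $\mu\notin U$ receives no link from a stopped variable. At most two of its positive terms decrease, each by $\tilde O(\varepsilon^2)$. This is less than its margin $D^{-2/3}$, so $c^\mu>0$.
3. Suppose $\mu\notin U$ receives a link from a stopped variable. Its positive terms lose at most $\tilde O(\varepsilon)$ in total. Every variable in a negative term is stopped or slowed, so these terms shrink in absolute value by at least $\varepsilon\cdot c/\varepsilon=c$ in total. Again $c^\mu>0$.

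Constraints outside $U$ contain no truncated coefficient and no excluded variable, which completes the proof. ∎

### 4.3. Proof of the theorem

In the flux reading, Lemma 5 gives a feasible flux at $\rho=\exp(g/\sqrt D-D^{-\kappa})$. It is non-zero because some inequality is strict. This proves the lower bound.

For the upper bound, use the price reading, in which $\rho=\exp(g/\sqrt D+D^{-\kappa})$. Lemma 5 gives prices $\boldsymbol q\ge0$ with $(\rho\boldsymbol A-\boldsymbol B)^{\mathsf T}\boldsymbol q\ge0$. The inequality is strict outside a set $U$ of at most $2D^{-14}M$ reactions.

Suppose that a flux $\boldsymbol s\ne0$ were feasible at this $\rho$. Then

$$0\le\boldsymbol q\cdot(\boldsymbol B-\rho\boldsymbol A)\boldsymbol s=-\,\boldsymbol s\cdot(\rho\boldsymbol A-\boldsymbol B)^{\mathsf T}\boldsymbol q,$$

so the support $J$ of $\boldsymbol s$ lies in $U$. Choose two input links of each reaction in $J$, and let $R$ be the set of reagents they reach. Then $|R|\le2|J|$, and by feasibility every reagent in $R$ is an output of a reaction in $J$.

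The set $S=J\cup R$ thus has at most $6D^{-14}M$ vertices and spans at least $2|J|+|R|\ge\frac43|S|$ links. This contradicts Lemma 4. Since feasibility is monotone in $\rho$, we obtain $\rho^\star\le\rho$. ∎

## 5. Summary

On sparse random networks, the maximum growth rate equals $\exp(g(n)/\sqrt D)$ up to an error $o(1/D)$. The topology enters through the single parameter $\theta$. For large $D$, this proves the effects of dilution and regularity observed in [7], determines the displaced critical point, and replaces the scaling law (2) by (5).

Some questions remain open. The threshold $D_0$ is not explicit, so the theorem gives no guarantee at the small connectivities simulated in [7]. At fixed $D$ it confines $\rho^\star$ to a short interval, without proving convergence to a single number. Scale-free reagent degrees are not covered.

## Appendix A. The Gaussian equations

*Existence and uniqueness.* Let $0\le\theta<1$ and $R_\theta=Q_\theta/\Phi$. From $I_1'=\Phi$ and $I_2'=2I_1$ we get

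$$\frac{Q_\theta'}{\varphi}=2(1-\theta)\frac{I_1}{\varphi}+2\theta\,\frac{(1-\Phi)I_1}{\varphi}.$$

The function $I_1(y)/\varphi(y)=\int_0^\infty ze^{yz-z^2/2}\,dz$ is strictly increasing and vanishes at $-\infty$. The logarithmic derivative of $(1-\Phi)I_1/\varphi$ is

$$\frac{Q_1-\Phi^2}{(1-\Phi)I_1}.$$

This is non-negative by Cauchy–Schwarz, because $Q_1(y)$ is the variance of $(y+Z)_+$ and $\Phi(y)$ is its covariance with $Z$. So $Q_\theta'/\varphi$ is strictly increasing.

Now $R_\theta(y)$ is the average of $Q_\theta'/\varphi$ over $(-\infty,y]$ with weight $\varphi$. Hence $R_\theta'>0$ and $R_\theta(-\infty)=0$. Also $R_\theta\ge(1-\theta)I_2\to\infty$ at $+\infty$.

The second equation of (3) reads $R_0(\alpha)R_\theta(\beta)=1$. It makes $\alpha$ a smooth decreasing function of $\beta$, with range $\mathbb R$. Along this curve, $\Phi(\beta)/\Phi(\alpha)$ has positive derivative and range $(0,\infty)$. So (3) has a unique solution, which is smooth in $(n,\theta)$.

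By (4), $g=0$ exactly when $\alpha=0$. Since $R_0(0)=1$, this means $Q_\theta(\beta)=\Phi(\beta)$, which is (6).

*Proof of (8).* The first identity is immediate from (3). In the price reading, the second identity is (4). In the flux reading, use $yI_1=I_2-\Phi$ to get

$$\tau_0I_1(\beta)[\beta-\theta I_1(\beta)]=\tau_0[Q_\theta(\beta)-\Phi(\beta)]=\frac{\sigma_0\tau_0(\sigma_0-\tau_0)}{2m},$$

$$g\,nI_1(\alpha)I_1(\beta)=n\sigma_0[\Phi(\alpha)-I_2(\alpha)]=\frac{\sigma_0\tau_0(\sigma_0-\tau_0)}{2m}.\tag{A.1}$$

The left sides are therefore equal, as required.

*Monotonicity.* Put $v=\Phi/I_1$ and $r_\theta=\sqrt{Q_\theta}/I_1$. Differentiation gives $r_\theta'=v'/\sqrt{Q_\theta}$. By (A.1), $g=\sqrt{2m}\,G$, where

$$G=r_\theta(\beta)\,v(\alpha)-n^{-1/2}\,r_0(\alpha)\,v(\beta).$$

The partial derivatives

$$\partial_\alpha G=\frac{v'(\alpha)}{I_1(\beta)}\left[\sqrt{Q_\theta(\beta)}-\frac{\Phi(\beta)}{\sqrt{nI_2(\alpha)}}\right],\qquad\partial_\beta G=\frac{v'(\beta)}{I_1(\alpha)}\left[\frac{\Phi(\alpha)}{\sqrt{Q_\theta(\beta)}}-\sqrt{\frac{I_2(\alpha)}n}\right]$$

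both vanish by (3). Only the explicit dependence of $G$ on $n$ and $\theta$ contributes to the derivatives of $g$. This gives $\partial g/\partial n>0$ and $\partial g/\partial\theta<0$.

## Appendix B. The cavity distributions at large connectivity

We prove Lemma 1. Each sum in (11) and (12) has either $O(D)$ independent terms, or a Poisson number of them with mean $O(D)$. The terms are bounded by $\tilde O(\varepsilon)$, and by $\tilde O(\varepsilon^2)$ in the case of $\chi$. The Berry–Esseen and Bernstein inequalities apply to both kinds of sum, since a compound Poisson sum is a limit of sums of independent terms.

*Existence of the fixed point.* Let $\mathcal K$ be the set of pairs of laws on $[0,2K]$ whose first two moments lie within a small constant of $I_1(\alpha_2)$ and $I_2(\alpha_2)$. This set is convex and weakly compact. On it, $\sigma$ is bounded above and below by positive constants.

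Berry–Esseen then puts the cavity and full fields $t$ within Kolmogorov distance $\tilde O(\varepsilon)$ of $\alpha_1+Z$. This gives (16) for $t$, and Bernstein's inequality gives the tail bound. Since $0\le F(y)-y_+\le\eta\varphi(y/\eta)$, we obtain

$$\mathbb E(s^\pm)^r=I_r(\alpha_1)+\tilde O(\varepsilon),\qquad r=1,2,3.\tag{B.1}$$

Similarly $\mathbb EF'(t^\pm)=\Phi(\alpha_1)+\tilde O(\varepsilon)$. So $\tau$ and $\lambda$ are also bounded above and below, and the same argument applies to $u$. Bernstein's inequality gives $\chi=1+\tilde O(\varepsilon)$ outside a negligible event. The new messages therefore satisfy

$$\mathbb E(p^\pm)^r=I_r(\alpha_2)+\tilde O(\varepsilon),\qquad r=1,2,3.\tag{B.2}$$

Thus the map sends $\mathcal K$ into itself. It is weakly continuous, so it has a fixed point by the Schauder–Tychonoff theorem. It remains to prove (14) and (15) at this fixed point.

*Cancellation at first order.* For two numbers $y^\pm$ and a bounded number $y$, write $y^\pm\approx y$ if

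$$y^\pm=y+\tilde O(\varepsilon)\qquad\text{and}\qquad y^++y^-=2y+\tilde O(\eta^2).$$

This relation is preserved by products and by fixed smooth functions. For example, $e^{\mp\gamma\varepsilon}\approx1$.

At a Poisson variable, $\mathbb Et^\pm=\alpha_1$. At a regular one, (B.2) gives $\mathbb Et^\pm=\alpha_1\mp\varepsilon I_1(\alpha_2)/\sigma+\tilde O(\varepsilon^2)$. So $\mathbb Et^\pm\approx\alpha_1$ in both cases, and similarly $\mathbb Eu^\pm\approx\alpha_2$.

Let $Y$ be one of $t^\pm,u^\pm$, minus its mean. Its variance is $1+\tilde O(\varepsilon^2)$. Its third cumulant is $\tilde O(\varepsilon^2)$, because the leading contributions of the two signs cancel by (B.1) and (B.2). Expanding the logarithm of its characteristic function term by term gives

$$\log\mathbb Ee^{\mathrm i\xi Y}=-\xi^2/2+\tilde O(\varepsilon^2)(\xi^2+\xi^4),\qquad|\xi|\le K/\eta.$$

In this range, the characteristic function therefore differs from $e^{-\xi^2/2}$ by at most $\tilde O(\varepsilon^2)(\xi^2+\xi^4)e^{-\xi^2/4}$. Outside it, the factor $e^{-\eta^2\xi^2/2}$ has negligible integral. By Fourier inversion, the density of $Y+\eta Z$ is uniformly within $O(\eta^2)$ of $\varphi$.

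Together with Bernstein's tail bound, this gives

$$\mathbb E(t^\pm+\eta Z)_+^r=I_r(\mathbb Et^\pm)+\tilde O(\eta^2),\qquad r=0,1,2,$$

where $r=0$ stands for the probability of being positive. The left sides are $\mathbb EF'(t^\pm)$, $\mathbb EF(t^\pm)$ and $\mathbb EF(t^\pm)^2+O(\eta^2)$, respectively. The same reasoning applies to $u^\pm$. Hence, for $r=1,2$,

$$\mathbb EF'(t^\pm)\approx\Phi(\alpha_1),\qquad\mathbb E(s^\pm)^r\approx I_r(\alpha_1),\qquad\mathbb EF(u^\pm)^r\approx I_r(\alpha_2).\tag{B.3}$$

*The division by $\chi$.* Let $f=F^r$ with $r=1,2$, so that $|f''|\le C/\eta$. Drop the superscript $\pm$. Since $\mathbb E\chi=1+\tilde O(\varepsilon^2)$, expanding (13) gives

$$\mathbb Ep^r=\mathbb Ef(u)-r\operatorname{Cov}(f(u),\chi)+\tilde O(\varepsilon^2).$$

For each term of $\chi$, expand $f(u)$ to first order in the corresponding term of $u$. Each of the $O(D)$ terms contributes an error $\tilde O(\varepsilon^4/\eta)$, so

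$$\operatorname{Cov}(f(u),\chi)=\mathbb Ef'(u)\,\operatorname{Cov}(u,\chi)+\tilde O(\varepsilon^2/\eta).$$

The contribution of one link to $\operatorname{Cov}(u,\chi)$ is cubic in its weight. By (16), the two signs cancel as in (19), leaving $\operatorname{Cov}(u,\chi)=\tilde O(\varepsilon^2)$. Consequently

$$\mathbb E(p^\pm)^r\approx I_r(\alpha_2),\qquad r=1,2.\tag{B.4}$$

*The constants.* Up to negligible errors, the definitions give

$$\sigma^2=md_1\sum_\pm e^{\mp\gamma\varepsilon}\big[\mathbb E(p^\pm)^2-\theta_1(\mathbb Ep^\pm)^2\big],$$

$$\tau^2=md_2\sum_\pm e^{\mp\gamma\varepsilon}\big[\mathbb E(s^\pm)^2-\theta_2(\mathbb Es^\pm)^2\big],\qquad\lambda=md_2\sum_\pm e^{\mp\gamma\varepsilon}\,\mathbb EF'(t^\pm).$$

These formulas, with (B.3), (B.4) and (8), prove (14). In the same way,

$$k=\frac{d_2}\varepsilon\big(\mathbb Es^+-\mathbb Es^-\big)-\gamma d_2I_1(\alpha_1)+\tilde O(\eta^2).\tag{B.5}$$

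If the variables are Poisson, then $s^+$ and $s^-$ have the same law, and (15) follows.

If they are regular, the full field $t_i$ has the law of $t^\pm+z^\pm$ for either sign, where $z^\pm=x^\pm p^\pm/\sigma$ is independent of $t^\pm$. By (10) and (17),

$$\mathbb EF(t_i)=\mathbb Es^\pm+\mathbb Ez^\pm\,\mathbb EF'(t^\pm)+\tfrac12\mathbb E(z^\pm)^2\,\mathbb EF''(t^\pm)+\tilde O(\varepsilon^3/\eta).$$

The quadratic terms for the two signs differ by $\tilde O(\varepsilon^3/\eta)$, by (B.2) and by (16) applied to $\eta F''$. Subtracting the two identities, and using (B.3) and (B.4), gives

$$\mathbb Es^+-\mathbb Es^-=-\frac{2\varepsilon}{\sigma_0}I_1(\alpha_2)\Phi(\alpha_1)+\tilde O(\varepsilon\eta^2).$$

By (8), $2d_2\Phi(\alpha_1)/\sigma_0=\tau_0/m=\theta_1\tau_0$. Substitution in (B.5) proves (15). ∎
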